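\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\tb{\mathrm{tb}}
\def\TB{\overline{\mathrm{tb}}}
\def\std{\mathrm{std}}
\def\L{\widehat{\mathfrak{L}}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\EH}{\mathit{EH}}

\begin{document}

\title[Monotonicity and antisymmetry for Lagrangian concordances]{Monotonicity and antisymmetry for regular Lagrangian concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a satellite with slice companion has maximal Thurston--Bennequin number at most, and arc index at least, that of its pattern knot. We also show that decomposable Lagrangian concordances with one birth generate a partial order on Legendrian knots. These are special cases of two questions that we leave open in general.
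\end{abstract}

\maketitle

\section{Introduction}

Golla and Juh\'asz~\cite{GJ} proved that regular Lagrangian concordances preserve the $\EH$ class and the LOSS invariant $\L$. This has two kinds of consequences. First, a Legendrian knot with $\L \neq 0$ admits no regular concordance to a knot with $\L = 0$, such as a knot that has been stabilized with both signs. Second, certain smoothly isotopic Legendrian knots with equal classical invariants are not related by a decomposable concordance. Neither conclusion is available when the invariants vanish or agree, and one would like to know whether both are instances of general geometric facts.

We write $\TB(K)$ for the maximal Thurston--Bennequin number of a knot type $K$ in $(S^3,\xi_\std)$, and $\alpha(K)$ for its arc index. We write $K_0 \le K_1$ if there is a ribbon concordance from $K_0$ to $K_1$, with births and saddles but no deaths. Decomposable Lagrangian concordances are ribbon. Conversely, Etnyre and Leverson~\cite{EL} showed that every ribbon concordance becomes decomposable after sufficiently many stabilizations.

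\begin{question}\label{q:mono}
Does $K_0 \le K_1$ imply $\TB(K_1) \le \TB(K_0)$?
\end{question}

\begin{question}\label{q:anti}
Is decomposable Lagrangian concordance a partial order on Legendrian isotopy classes?
\end{question}

A positive answer to Question~\ref{q:mono} would make the arc index monotone under ribbon concordance. Every knot would then have only finitely many predecessors, a problem studied by Baldwin and Sivek~\cite{BS}. Question~\ref{q:anti} is the Legendrian form of Gordon's conjecture, whose smooth form was proved by Agol~\cite{Agol}.

This paper falls short of answering either question in general. We settle the first for satellite concordances, and the second for concordances that are built one birth at a time. Neither proof uses $\EH$ or $\L$, so the results also apply when those invariants give no information.

Let $P \subset S^1 \times D^2$ be a knot, and let $P(J)$ be the untwisted satellite with pattern $P$ and companion $J$. If $U$ is the unknot and $J$ is ribbon, then $P(U) \le P(J)$. Our first result needs much less than ribbonness, and places no condition on the pattern.

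\begin{thm}\label{thm:satellite}
Let $J$ be a knot with $\TB(J) < 0$, and let $P$ be any pattern. For every Legendrian representative $\Lambda$ of $P(J)$, there is a Legendrian representative $\Lambda'$ of $P(U)$ with $\tb(\Lambda') = \tb(\Lambda)$. In particular,
\[
\TB(P(J)) \le \TB(P(U)).
\]
\end{thm}

Legendrian satellites were studied systematically by Etnyre and V\'ertesi~\cite{EV}. The difficulty in Theorem~\ref{thm:satellite} is that $\Lambda$ need not lie in a standard neighborhood of a Legendrian companion. The solid torus around it may even be virtually overtwisted, as happens for Legendrian large cables; see Yasui~\cite{Yasui}, McCullough~\cite{McC}, and Chakraborty, Etnyre, and Min~\cite{CEM}. We control such solid tori with the splitting theorem of Christian and Menke~\cite{CM}.

\begin{cor}\label{cor:arc}
If $J$ is smoothly slice, then $\alpha(P(J)) \ge \alpha(P(U))$ for every pattern $P$.
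\end{cor}

\begin{cor}\label{cor:lag}
Let $J$ be smoothly slice, and let $\Lambda_-$ be a representative of $P(U)$ with maximal Thurston--Bennequin number. Then there is no Lagrangian concordance from $\Lambda_-$ to a stabilized representative of $P(J)$.
\end{cor}

We now turn to Question~\ref{q:anti}.

\begin{thm}\label{thm:birth}
Suppose that there is a decomposable Lagrangian concordance with at most one birth from $\Lambda_-$ to $\Lambda_+$. If $\Lambda_-$ and $\Lambda_+$ are smoothly isotopic, then they are Legendrian isotopic.
\end{thm}

The topological input is a theorem of Miyazaki~\cite{Miy} on band sums. Write $\Lambda \preceq_1 \Lambda'$ if there is a finite sequence of decomposable concordances from $\Lambda$ to $\Lambda'$, each with at most one birth.

\begin{cor}\label{cor:order}
The relation $\preceq_1$ is a partial order on Legendrian isotopy classes of knots in $(S^3,\xi_\std)$.
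\end{cor}

For an arbitrary number of births, we only obtain rigidity of the Floer invariants. This follows directly from~\cite{GJ} and the work of Zemke~\cite{Zemke}. Here $\delta_1$ denotes the first differential in the spectral sequence from knot Floer homology to $\widehat{\mathit{HF}}(S^3)$.

\begin{prop}\label{prop:floer}
Suppose that there is a decomposable Lagrangian concordance between smoothly isotopic Legendrian knots $\Lambda_-$ and $\Lambda_+$. Then $\L(\Lambda_-) = 0$ if and only if $\L(\Lambda_+) = 0$, and $\delta_1\L(\Lambda_-) = 0$ if and only if $\delta_1\L(\Lambda_+) = 0$.
\end{prop}

Golla and Juh\'asz exclude decomposable concordances in one direction between certain pairs of representatives of $-10_{132}$, $-12n_{200}$, $P(-4,-3,3)$, and $P(-6,-3,3)$. Proposition~\ref{prop:floer} excludes the other direction as well.

The closed analogue of Question~\ref{q:anti} is related to the problem of whether a contact 3-manifold is determined by its symplectization; see Iida~\cite{Iida} for recent progress. A theorem of Ni~\cite{Ni} gives the following counterpart of Theorem~\ref{thm:birth}.

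\begin{prop}\label{prop:closed}
Let $W$ be a Weinstein $h$-cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$ that consists of one 1-handle and one 2-handle. If $Y_+$ is closed, connected, and irreducible, and $\xi_+$ is tight, then $(Y_-,\xi_-)$ and $(Y_+,\xi_+)$ are contactomorphic.
\end{prop}

\section{Background}\label{sec:background}

\subsection{Lagrangian concordances}
A Lagrangian concordance in the symplectization of $(S^3,\xi_\std)$ preserves the Thurston--Bennequin number~\cite{Chantraine}. It is \emph{decomposable} if it is a composition of Legendrian isotopies, births, and saddles~\cite{EHK}. A birth adds a split Legendrian unknot with $\tb = -1$. A saddle is an ambient surgery along a Legendrian arc: two fingers of the link are pushed along the arc until their cusps face each other, and the cusps are then joined.

A decomposable concordance has as many saddles as births. If it has exactly one birth, then the birth comes first and the saddle joins the new unknot to the original knot.

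\subsection{Convex solid tori}\label{sec:tori}
Let $V \subset S^3$ be a solid torus. We measure slopes on tori parallel to $\partial V$ so that the meridian has slope $\infty$ and the Seifert longitude has slope $0$. A standard neighborhood of a Legendrian knot $\Lambda$ then has dividing slope $\tb(\Lambda)$.

We use the following parts of the classification of tight solid tori, due to Giroux~\cite{Giroux} and Honda~\cite{Honda}. Suppose that $V$ is tight, and that $\partial V$ is convex with dividing slope $s \in \Q$.

\begin{enumerate}
\item[(T1)] Suppose that $\partial V$ has two dividing curves. Let
\[
\infty,\ v_1 = \lfloor s \rfloor < v_2 < \dots < v_m = s
\]
be the shortest increasing path in the Farey graph from $\infty$ to $s$. Then $V$ is the union of a standard neighborhood of slope $v_1$ and basic slices with slopes $(v_i,v_{i+1})$. The signs of these slices determine the contact structure, and every choice of signs is tight. Every rational number $s' \le s$ is the slope of a convex torus with two dividing curves parallel to $\partial V$.

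\item[(T2)] Let $B$ be a basic slice with slopes $u < u'$ and sign $\epsilon$, and let $u < s < u'$. Then $B$ contains a convex torus of slope $s$, such that the layer from $u$ to $s$ is a union of basic slices that all have sign $\epsilon$. A standard neighborhood of a Legendrian knot is the union of a standard neighborhood of its stabilization and a basic slice, and both signs occur.

\item[(T3)] For $n \ge 1$, there are exactly $n$ tight structures on $V$ with two dividing curves of slope $-1/n$. They are the exteriors of the $n$ Legendrian unknots in $(S^3,\xi_\std)$ with $\tb = -n$; see also~\cite{EF}.

\item[(T4)] If $\partial V$ has more than two dividing curves, then $V = V_0 \cup N$, where $V_0$ is a solid torus with two dividing curves of slope $s$, and $N$ is a non-rotative layer. Such a layer embeds in an $I$-invariant collar of $\partial V_0$.
\end{enumerate}

\subsection{Mixed tori}
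\begin{defn}
A convex torus is \emph{mixed} if it is the common boundary of two basic slices of opposite signs.
\end{defn}

We need only the topological content of the following result.

\begin{thm}[Christian--Menke~\cite{CM}]\label{thm:CM}
Let $W$ be an exact symplectic filling of a closed contact 3-manifold $Y$, and let $T \subset Y$ be a mixed torus. Then there is a slope $e$ on $T$, adjacent in the Farey graph to the dividing slope of $T$, with the following property. Let $Y'$ be obtained by cutting $Y$ along $T$ and filling both boundary components with slope $e$. Then $W$ is obtained from a possibly disconnected exact filling $W'$ of $Y'$ by attaching a round 1-handle.
\end{thm}

\section{Solid tori in the tight 3-sphere}\label{sec:solid}

\begin{lem}\label{lem:mixed}
Let $T \subset (S^3,\xi_\std)$ be a mixed torus that bounds a solid torus $V$, and let $v$ be its dividing slope. Then $v \in \Z$ or $1/v \in \Z$.
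\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:CM} to the filling $W = B^4$, and write $e = p/q$ with $p$ and $q$ coprime and $q \ge 0$. Let $J$ be the core of $V$. The manifold $Y'$ has two components: the filling of $V$, with first homology $\Z/q$, and the surgery $S^3_{p/q}(J)$, with first homology $\Z/p$. Since $W' \subset B^4$, both embed smoothly in $S^4$.

By Hantzsche's theorem~\cite{Hantzsche}, the torsion subgroup of the first homology of a closed oriented 3-manifold in $S^4$ has the form $G \oplus G$. A non-trivial finite cyclic group is not of this form. Hence $q \in \{0,1\}$ and $p \in \{0,\pm1\}$, so
\[
e \in \{0, \infty, 1, -1\}.
\]

Suppose that $e = \pm1$. Then $Y'$ consists of two disjoint integer homology spheres in $S^4$. By the Mayer--Vietoris sequence, each of them divides $S^4$ into two acyclic pieces. Together they therefore cut $S^4$ into three regions, with Euler characteristics $1$, $0$, and $1$. The manifold $W'$ is either the middle region or the union of the other two, so $\chi(W') \in \{0,2\}$. On the other hand, attaching a round handle does not change the Euler characteristic, so $\chi(W') = \chi(B^4) = 1$. This is a contradiction.

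Hence $e \in \{0,\infty\}$. As $v$ is adjacent to $e$ in the Farey graph, the result follows.
\end{proof}

\begin{prop}\label{prop:reembed}
Let $V \subset (S^3,\xi_\std)$ be a solid torus with convex boundary, whose core $J$ satisfies $\TB(J) < 0$. Then there is a contact embedding $f \colon V \to (S^3,\xi_\std)$ such that $f(V)$ is unknotted, and $f$ takes the Seifert longitude of $V$ to that of $f(V)$.
\end{prop}

\begin{proof}
As $\xi_\std$ is tight, the dividing slope $s$ of $\partial V$ is not $\infty$. By (T4), the solid torus $V$ embeds in a copy of a solid torus $V_0 \subset V$ that has the same core and two dividing curves, and this embedding preserves longitudes. So we may assume that $\partial V$ has two dividing curves.

If $s \ge 0$, then by (T1), $V$ contains a standard neighborhood of slope $0$. This gives a Legendrian representative of $J$ with $\tb = 0$, contrary to our assumption. Hence $s < 0$.

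Consider the set of slopes
\[
\mathcal{S} = \left\{\dots, -3, -2, -1, -\tfrac12, -\tfrac13, \dots\right\}.
\]
Every tight solid torus with two dividing curves and slope in $\mathcal{S}$ has an embedding of the required kind. For an integer slope $-n$, it is a standard neighborhood of a Legendrian unknot with $\tb = -n$. For the slope $-1/n$, it is the exterior of such an unknot by (T3). It therefore suffices to embed $V$ in one of these solid tori, preserving longitudes.

If $s \in \mathcal{S}$, there is nothing to prove. Otherwise, let $u < s < u'$, where $u$ and $u'$ are consecutive elements of $\mathcal{S}$. They are adjacent in the Farey graph. As the edges of this graph do not cross, the path in (T1) passes through $u$; say $u = v_j$. Let $V_u \subset V$ be the corresponding solid torus of slope $u$.

For $j < i < m$, the slope $v_i$ lies strictly between $u$ and $u'$, so neither $v_i$ nor $1/v_i$ is an integer. By Lemma~\ref{lem:mixed}, the torus of slope $v_i$ is not mixed. Consequently, the basic slices between $u$ and $s$ all have the same sign $\epsilon$. By (T2), their union embeds in the basic slice $B$ with slopes $(u,u')$ and sign $\epsilon$, by an embedding that is the identity along $\partial V_u$. Hence $V$ embeds in
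\[
V' := V_u \cup B.
\]

It remains to check that $V'$ is tight. If $u \le -2$, then $V_u$ is a standard neighborhood and $u' = u+1$, so $V'$ is a standard neighborhood by (T2). If $u = -1/n$ for some $n \ge 1$, then
\[
\infty, -1, -\tfrac12, \dots, -\tfrac1n, -\tfrac1{n+1}
\]
is the shortest increasing path from $\infty$ to $u'$, so $V'$ is tight by (T1). In both cases, the slope of $V'$ is $u' \in \mathcal{S}$, which completes the proof.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:satellite}]
There is a solid torus $V$ with core $J$ that contains $\Lambda$ in its interior, such that $(V,\Lambda)$ is diffeomorphic to $(S^1 \times D^2, P)$ by a map that respects the Seifert framing. After a small perturbation, $\partial V$ is convex. Let $f$ be the embedding given by Proposition~\ref{prop:reembed}, and set $\Lambda' = f(\Lambda)$. This is a Legendrian representative of $P(U)$.

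The linking number of two disjoint curves in an embedded solid torus depends only on the curves and on which longitude is the Seifert longitude. So $f$ preserves linking numbers. It also takes a contact push-off of $\Lambda$ to a contact push-off of $\Lambda'$. Hence $\tb(\Lambda') = \tb(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arc}]
Let $\overline{K}$ denote the mirror of $K$. Dynnikov and Prasolov~\cite{DP} proved that
\[
\alpha(K) = -\TB(K) - \TB(\overline{K}).
\]
Both $J$ and $\overline{J}$ are slice, so $\TB(J) < 0$ and $\TB(\overline{J}) < 0$ by Rudolph's slice-Bennequin inequality~\cite{Rudolph}. The mirror of $P(J)$ is $\overline{P}(\overline{J})$, and the mirror of $P(U)$ is $\overline{P}(U)$. Now apply Theorem~\ref{thm:satellite} to $(P,J)$ and to $(\overline{P},\overline{J})$, and add the two inequalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lag}]
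Let $\Lambda_+$ be a representative of $P(J)$ to which $\Lambda_-$ is Lagrangian concordant. By Theorem~\ref{thm:satellite},
\[
\tb(\Lambda_+) = \tb(\Lambda_-) = \TB(P(U)) \ge \TB(P(J)).
\]
So $\Lambda_+$ has maximal Thurston--Bennequin number, and is not stabilized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:birth}]
If there is no birth, then the concordance is a composition of Legendrian isotopies. Otherwise, $\Lambda_+$ is obtained from a split link $\Lambda_- \sqcup O$ by ambient surgery along a Legendrian arc $b$ from $\Lambda_-$ to $O$, where $O$ is the unknot with $\tb = -1$. Smoothly, $\Lambda_+$ is a band sum of $\Lambda_-$ and $O$ along a band with core $b$.

Miyazaki~\cite{Miy} proved that a band sum of a split link is isotopic to the connected sum of its components only if the band is trivial; i.e., only if some splitting sphere meets the band in a single cocore. Since $\Lambda_+$ is smoothly isotopic to $\Lambda_- = \Lambda_- \# O$, there is a sphere $S$ that separates $\Lambda_-$ from $O$ and meets $b$ transversely in a single point $x$.

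In a standard neighborhood of $b$, isotope $S$ near $x$ to a standard convex meridian disk, with $x$ on its dividing arc. Then perturb the rest of $S$ to be convex. Push fingers of $\Lambda_-$ and $O$ along $b$ until their cusps face each other across $S$ at $x$. This is a Legendrian isotopy of the link in the complement of $S$, and $\Lambda_+$ is obtained by joining the two cusps.

By Eliashberg's uniqueness theorem for tight balls~\cite{Eliashberg}, the sphere $S$ presents $(S^3,\xi_\std)$ as the contact connected sum of two copies of itself, one containing $\Lambda_-$ and the other containing $O$. The cusps at $x$ form the standard model for the Legendrian connected sum. This operation is well-defined up to Legendrian isotopy by Etnyre and Honda~\cite{EH}. Hence $\Lambda_+$ is Legendrian isotopic to $\Lambda_- \# O$, which is Legendrian isotopic to $\Lambda_-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
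Only antisymmetry needs proof. Suppose that $\Lambda \preceq_1 \Lambda' \preceq_1 \Lambda$. Then there is a sequence
\[
\Lambda = \Lambda_0, \Lambda_1, \dots, \Lambda_n = \Lambda
\]
that contains $\Lambda'$, in which each knot is decomposably concordant to the next with at most one birth. All of these concordances are ribbon. Ribbon concordance is antisymmetric by Agol's theorem~\cite{Agol}, so the knots $\Lambda_i$ are all smoothly isotopic. By Theorem~\ref{thm:birth}, consecutive ones are Legendrian isotopic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:floer}]
Let $L$ be the concordance, equipped with a decoration as in~\cite{GJ}. As $L$ is ribbon, it induces an injective map $F_L$ on $\HFKh$ by Zemke~\cite{Zemke}. Its ends are smoothly isotopic, so $F_L$ is an isomorphism. The map
\[
F_{\overline{L}} \colon \HFKh(-S^3,\Lambda_+) \to \HFKh(-S^3,\Lambda_-)
\]
induced by the reverse of $L$ is dual to $F_L$, and hence is also an isomorphism. It takes $\L(\Lambda_+)$ to $\L(\Lambda_-)$ by~\cite{GJ}, and it commutes with $\delta_1$ by Juh\'asz and Marengon~\cite{JM}. Both equivalences follow.
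\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Let $\eta \subset Y_+$ be the Legendrian belt circle of the 2-handle. Contact $(+1)$-surgery on $\eta$ gives
\[
(Y_-,\xi_-) \# (S^1 \times S^2,\xi_\std).
\]
The knot $\eta$ bounds the cocore in $W$, and $\pi_1(Y_+) \to \pi_1(W)$ is an isomorphism, so $\eta$ is null-homotopic in $Y_+$. The surgery increases the first Betti number. It is therefore the zero surgery, and $\tb(\eta) = -1$.

Ni~\cite{Ni} proved that if a non-trivial null-homotopic knot has no $S^1 \times S^2$ summand in its complement, then its zero surgery has no such summand either. As $Y_+$ is irreducible, it follows that $\eta$ is an unknot. Since $\xi_+$ is tight, $\eta$ is the standard Legendrian unknot in a Darboux ball~\cite{EF}. Contact $(+1)$-surgery on it gives $(Y_+,\xi_+) \# (S^1 \times S^2,\xi_\std)$.

This connected sum is tight~\cite{Colin}, so $\xi_-$ is tight as well. By the uniqueness of prime decompositions of tight contact manifolds~\cite{Colin,DG}, we can cancel the summand $(S^1 \times S^2,\xi_\std)$ from the two descriptions of the surgery, and the result follows.
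\end{proof}

\end{document}
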